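\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\lmax}{\ell_{\max}}

\title{The smallest sphere containing the spherical objects}
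\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a generic stability condition on the 2-Calabi--Yau category of an ADE diagram, we show that the Harder--Narasimhan supports of spherical objects lie on an explicit simplicial sphere. This sphere has piecewise-linear wall-crossings and a piecewise-linear action of the Artin group. It is the smallest complex that contains the supports and is preserved by wall-crossing. Its dimension is $2r-3$, $4r-11$, $17$, $29$, $39$ in types $A_r$, $D_r$, $E_6$, $E_7$, $E_8$.

In type $D_4$ the spherical objects are dense in the sphere, which we identify with the projective measured laminations on a torus with three punctures. We also show that the sphere conjecture of Bapat, Deopurkar and Licata holds in exactly the types $A_r$, $B_r$, $D_4$ and $I_2(m)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper extends the sphere of spherical objects of Bapat, Deopurkar and Licata~\cite{BDL} from type $A$ to all simply laced finite types.

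Let $\Gamma$ be a connected ADE diagram of rank $r\ge2$, with root system $\Phi$, Weyl group $W$ and Artin group $B$. Let $\cC$ be its 2-Calabi--Yau category. A stability condition $\tau$ on $\cC$ is \emph{generic} if every semistable spherical object is stable. The stable objects up to shift are then indexed by $\Phi/\pm1$. Counting the stable summands of the Harder--Narasimhan (HN) factors of a spherical object $X$ gives its \emph{support}
\[\supp_\tau(X)\in\Z_{\ge0}^{\Phi/\pm1}.\]
The sets of stable objects that occur together in some spherical object are the faces of a simplicial complex $\Sigma_\tau$.

The main theorem of~\cite{BDL} concerns type $A_r$. It says that $\Sigma_\tau$ is a piecewise-linear (PL) sphere of dimension $2r-3$, that paths of stability conditions induce PL homeomorphisms between these spheres, and that $B$ acts on them compatibly with supports. In~\cite[\S1.4]{BDL}, the authors ask what constrains the stable factors of a spherical object in other types. They conjecture that $\Sigma_\tau$ is a $(2r-3)$-sphere for generic $\tau$ in every finite Coxeter type.

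\subsection{The sphere}
The dimension of our sphere is governed by conjugacy classes in $W$. For each class other than $\{1\}$, take the largest length of one of its elements, and let $d$ be the least of these numbers. Table~\ref{tab:d} gives $d$ and a class $\cO$ that attains it (Lemma~\ref{lem:d}).

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$\Gamma$ & $d$ & an element of $\cO$\\
\midrule
$A_r$ & $2r-2$ & a $3$-cycle\\
$D_r$ ($r\ge4$), $E_6$, $E_7$ & $4r-10$, $18$, $30$ & a square root of $-1$ in a parabolic subgroup $W(D_4)$\\
$E_8$ & $40$ & the fifth power of a Coxeter element\\
\bottomrule
\end{tabular}
\caption{The number $d$ and the class $\cO$.}\label{tab:d}
\end{table}

\begin{definition}\label{def:K}
Let $\tau$ be generic, with central charge $Z$. Choose a half-plane bounded by a line through $0$ that misses $Z(\Phi)$. It determines a positive system, and hence a length function on $W$. The facets of $K_\tau$ are the sets of $d$ positive roots whose reflections, multiplied in order of increasing argument, give an element of $\cO$ of length $d$.
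\end{definition}

We will see that $K_\tau$, as a complex on $\Phi/\pm1$, does not depend on the half-plane. The generic stability conditions are separated by walls, on each of which three roots $\alpha$, $\alpha+\gamma$, $\gamma$ have collinear central charges. Attach to such a wall Lusztig's PL bijection of $\R_{\ge0}^{\Phi/\pm1}$, given by
\begin{equation}\label{eq:wall}
m'_{\alpha+\gamma}=\min(m_\alpha,m_\gamma),\qquad
m'_\alpha=m_\alpha+m_{\alpha+\gamma}-m'_{\alpha+\gamma},\qquad
m'_\gamma=m_\gamma+m_{\alpha+\gamma}-m'_{\alpha+\gamma},
\end{equation}
with the other coordinates unchanged.

\begin{theorem}\label{thm:main}
Let $\tau$ and $\tau'$ be generic stability conditions on $\cC$.
\begin{enumerate}
\item $K_\tau$ is a PL sphere of dimension $d-1$ that contains $\Sigma_\tau$. In particular, a spherical object has at most $d$ distinct stable factors up to shift.
\item Through the maps~\eqref{eq:wall}, a path from $\tau$ to $\tau'$ induces a PL homeomorphism $K_\tau\to K_{\tau'}$. It is unchanged by homotopies of the path, and it sends $\supp_\tau(X)$ to $\supp_{\tau'}(X)$ for every spherical $X$.
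\item $B$ acts on $K_\tau$ by PL homeomorphisms. The support map from spherical objects up to shift to $K_\tau$ is injective and equivariant.
\item Suppose that for every generic $\tau$ we are given a complex $L_\tau\supseteq\Sigma_\tau$ on $\Phi/\pm1$, and that the maps~\eqref{eq:wall} carry these complexes to one another. Then $L_\tau\supseteq K_\tau$.
\end{enumerate}
\end{theorem}

As in~\cite{BDL}, a complex is realised as the projectivisation of a union of coordinate cones, and our PL maps come from homogeneous PL maps of these cones. In type $A$, the spheres $\Sigma_\tau\subseteq K_\tau$ have the same dimension, so they are equal. Equality also holds in type $D_4$.

\begin{theorem}\label{thm:D4}
Let $\Gamma=D_4$ and let $\tau$ be generic. Then $\Sigma_\tau=K_\tau$ is a PL $5$-sphere in which the spherical objects are dense. There is a $B$-equivariant PL homeomorphism from $\Sigma_\tau$ to the space of projective measured laminations on a torus with three punctures. It matches the spherical objects up to shift with the non-separating simple closed curves.
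\end{theorem}

In the remaining types density fails, although the bound $d$ is sharp throughout type $D$.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item In type $D_r$, there are a generic $\tau$ and a spherical object with exactly $4r-10$ distinct stable factors up to shift.
\item In types $D_r$ with $r\ge5$ and in types $E_6,E_7,E_8$, there is a generic $\tau$ for which the spherical objects are not dense in $\Sigma_\tau$.
\end{enumerate}
\end{theorem}

These methods also decide the conjecture in every type. Our conventions for the types that are not simply laced are in Section~\ref{sec:folded}.

\begin{theorem}\label{thm:conj}
For an irreducible finite Coxeter system of rank $r\ge2$, the complex $\Sigma_\tau$ is a $(2r-3)$-sphere for all generic $\tau$ if and only if the type is $A_r$, $B_r$, $D_4$ or $I_2(m)$.
\end{theorem}

The cases $A_r$ and $I_2(m)$ are due to~\cite{BDL}.

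\subsection{Lusztig data and subword complexes}
In place of arcs in the plane we use Lusztig data~\cite{Lus90}, that is, reduced words for the longest element with weights on their letters. The complex $K_\tau$ is a union of subword complexes in the sense of Knutson--Miller~\cite{KM}. Pilaud--Pocchiola~\cite{PP} described pointed pseudo-triangulations by pseudoline arrangements, or equivalently by subwords, and this is the link with the geometry of~\cite{BDL}.

\begin{remark}
Several other ingredients have precedents. Baumann--Kamnitzer--Tingley~\cite{BKT} read Lusztig data from the HN filtrations of generic preprojective modules. Naito--Sagaki~\cite{NS} described Demazure crystals by the zeros of Lusztig data, and Gorsky~\cite{Gor} studied the effect of braid moves on subword complexes. Our action of $B$ on Lusztig data is an ungraded analogue of Park's action on extended crystals~\cite{Park}. The first assertion of Lemma~\ref{lem:end} adapts an argument of Ishii--Uehara~\cite{IU}. The relation between the Artin group of type $D_4$ and the torus with three punctures is known~\cite{LP,Sor}.
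\end{remark}

\subsection{Further questions}
We treat only generic stability conditions, and we have not been able to answer the following.

\begin{question}
Is $\Sigma_\tau=K_\tau$ in types $D_r$ with $r\ge5$ and in type $E$? Is the bound $d$ attained in type $E$?
\end{question}

By Theorem~\ref{thm:main}(4), equality holds for all generic $\tau$ exactly when the maps~\eqref{eq:wall} carry the complexes $\Sigma_\tau$ to one another.

\subsection{Organisation}
Sections~\ref{sec:words}--\ref{sec:D4} use no category theory. Section~\ref{sec:words} sets up Lusztig data, Section~\ref{sec:sphere} constructs the sphere and proves its minimality, and Section~\ref{sec:D4} compares it with laminations in type $D_4$. Section~\ref{sec:cat} turns to spherical objects and proves Theorems~\ref{thm:main} and~\ref{thm:D4}. Theorems~\ref{thm:sharp} and~\ref{thm:conj} are proved in Sections~\ref{sec:many} and~\ref{sec:folded}.

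\section{Combinatorial setup and background}\label{sec:words}
Let $I$ be the vertex set of $\Gamma$, with simple roots $\alpha_i$ and simple reflections $s_i$. Let $w_0$ be the longest element and $N$ its length, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

\subsection{Weighted words}
A \emph{weighted word} is a word in the alphabet $I$ with a non-negative real weight on each letter. We use four moves, writing weights after the semicolon.
\begin{itemize}
\item \emph{Commutation}, for non-adjacent $i\ne j$: $(i,j;x,y)\mapsto(j,i;y,x)$.
\item \emph{Braid move}, for adjacent $i,j$: $(i,j,i;x,p,n)\mapsto(j,i,j;p+n-\mu,\mu,x+p-\mu)$, where $\mu=\min(x,n)$.
\item \emph{Contraction}: $(i,i;x,y)\mapsto(i;\min(x,y))$.
\item \emph{Rotation}: delete the first letter $i$, and append $i^*$ with the same weight.
\end{itemize}
All but contraction are homogeneous PL bijections on weights.

The \emph{Demazure product} of a word is the largest element, in Bruhat order, that has a reduced word occurring in it as a subword. A word contains a reduced word for $x$ if and only if its Demazure product is at least $x$~\cite[\S3]{KM}. Call a word \emph{full} if its Demazure product is $w_0$.

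The first three moves can turn a word into any reduced word for its Demazure product. The resulting weights depend only on the reduced word reached. Indeed, the moves are tropicalisations of identities among Chevalley generators, and products along a reduced word determine their positive parameters~\cite[\S2]{Lus94}.

Let $\cL$ be the set of full weighted words modulo the first three moves. Each reduced word $(i_1,\dots,i_N)$ for $w_0$ is a \emph{chart} $\cL\cong\R_{\ge0}^N$. Position $k$ carries the root $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. A braid move reverses three consecutive roots $\alpha,\alpha+\gamma,\gamma$, and acts on their weights by~\eqref{eq:wall}. Hence
\[\nu(m)=\sum_k m_k\beta_k=\sum_i\nu_i(m)\alpha_i\]
is independent of the chart. If a linear map $Z$ sends the positive roots into an open half-plane and sends no subsystem $A_2$ into a line, then ordering these roots by argument gives a chart, unique up to commutations.

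Rotation in a chart beginning with $i$ defines a bijection $R_i\colon\cL\to\cL$. It is well defined because two such charts are related by moves that avoid the first letter. Rotating two or three letters at a time shows that the $R_i$ satisfy the braid relations, so $B$ acts on $\cL$. Put $T_i=R_i^{-1}$. If $x$ is the rotated weight, then
\begin{equation}\label{eq:nu}
\nu(R_im)=s_i\nu(m)+2x\alpha_i.
\end{equation}
In particular, $R_i$ preserves $\nu_j$ for $j\ne i$.

The \emph{twisted classes} of $W$ are the orbits of the maps $x\mapsto s_ixs_{i^*}$. The map $u\mapsto uw_0$ carries conjugacy classes to twisted classes, and $\ell(uw_0)=N-\ell(u)$.

\begin{lemma}\label{lem:reduce}
A word with fewer than $N$ letters can be turned by the four moves into a reduced word with at most $N-d$ letters.
\end{lemma}
\begin{proof}
We use the following theorem~\cite{GKP}, \cite[\S3]{HN}: every $x\in W$ can be brought to minimal length in its twisted class by steps $x\mapsto s_ixs_{i^*}$ that do not increase length. If such a step changes $x$, then $x$ has a reduced word beginning with $i$ or ending with $i^*$. So the step is a rotation, or its inverse, applied to a reduced word. Whenever a word is not reduced, the first three moves shorten it. We therefore arrive at a reduced word for some $x\ne w_0$ of minimal length in its twisted class. Then $xw_0\ne1$ has maximal length in its conjugacy class, so $N-\ell(x)\ge d$.
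\end{proof}

\subsection{The dynamics of one generator}\label{sec:twist}
Fix $i$. Choose a generic $Z$ as above with $|Z(\alpha_i)|$ very small, and let $Z(\alpha_i)$ sweep across the half-plane. At the start we obtain a chart beginning with $i$, which we call \emph{adapted}. Its other roots are either orthogonal to $\alpha_i$ or come in consecutive pairs $(\beta+\alpha_i,\beta)$. The sweep carries $\alpha_i$ to the end, by commutations and one braid move for each pair. An inverse rotation then restores the chart.

Let $x$ be the first weight, and let $(p_k,n_k)$ be the weights of the pairs, for $1\le k\le q$. We see that $T_i$ is given by
\[x_1=x,\quad n_k'=\min(x_k,n_k),\quad p_k'=p_k+n_k-n_k',\quad x_{k+1}=x_k+p_k-n_k',\quad x'=x_{q+1},\]
with the other weights fixed. Set
\[A_k=\sum_{l\le k}n_l-\sum_{l<k}p_l,\qquad a_k=\max_{l\le k}A_l,\qquad a=a_q,\qquad e=2a+\sum_k(p_k-n_k).\]
Then $0\le a\le e$. The sums $D_k=\sum_{l\le k}(n_l-n_l')$ satisfy $D_k=\max(D_{k-1},A_k-x)$ and $A_k'=A_k-D_k-D_{k-1}$. Therefore
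\begin{equation}\label{eq:D}
D_k=\max(0,a_k-x),\qquad a_k'=\min(a_k,x),
\end{equation}
and consequently
\begin{equation}\label{eq:twist}
a'=\min(a,x),\qquad e'=e,\qquad x'=x+e-a-a',\qquad \nu_i'=\nu_i+e-2a'.
\end{equation}

\begin{lemma}\label{lem:escape}
On the open set where $T_im\ne m$, we have $\nu_i(T_i^tm)\to\infty$ locally uniformly as $t\to\infty$.
\end{lemma}
\begin{proof}
Write $a(t)$ and $x(t)$ for the values at $T_i^tm$. The increments $e-2a(t+1)$ of $\nu_i$ are non-decreasing in $t$ and continuous in $m$. So it is enough to show that $m$ is fixed if $a(t)\ge e/2$ for all $t\ge1$.

If $x(t)<a(t)$ for some $t\ge0$, then $x(t)=a(t+1)\ge e/2$. This gives $a(t+2)\le x(t+1)=e-a(t)<e/2$, a contradiction. Thus $x(t)\ge a(t)$ always, and only $x$ can change. It changes by the constant $e-2a\le0$ and stays non-negative, so it is fixed too.
\end{proof}

Let $m^\flat$ be obtained from $m$ by setting the first weight to zero in a chart beginning with $i$. Let $m^\sharp$ be obtained by setting the last weight to zero in a chart ending with $i^*$.

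\begin{lemma}\label{lem:flat}
In an adapted chart, the points $T_i^2m^\flat$ and $T_i^3m^\sharp$ either coincide, or differ only in their first weights, which are then both positive.
\end{lemma}
\begin{proof}
We have $T_im^\sharp=(T_im)^\flat$. Since $\max(0,a_k-x)+\min(a_k,x)=a_k$, formula~\eqref{eq:D} shows that $T_im^\flat$ and $T_i^2m^\sharp$ agree away from the first weight. Their first weights are $e-a$ and $e-a'$. At both points the function $a$ vanishes, so a further application of $T_i$ just adds $e$ to the first weight. If $e>0$, both first weights become positive. If $e=0$, then $a=a'=0$ and the points coincide.
\end{proof}

\section{The simplicial sphere}\label{sec:sphere}
We first justify Table~\ref{tab:d}. We then define a cone $\cK\subset\cL$, and prove that it is the cone over a sphere and that it is minimal.

\subsection{The class $\cO$}
For an automorphism $u$ of a root system, let $\lmax(u)$ be the maximum, over all positive systems, of the number of positive roots that $u$ makes negative. For $u\in W$, this is the largest length in the class of $u$.

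\begin{lemma}\label{lem:d}
Table~\ref{tab:d} gives the minimum of $\lmax(u)$ over $u\ne1$, and an element attaining it. The elements of $\cO$ do not have the eigenvalue $-1$.
\end{lemma}
\begin{proof}
Apart from $1$, a listed element has only the eigenvalues $e^{\pm2\pi i/k}$, with $k=3,4,6$ in the three rows. Each non-trivial orbit of roots is thus a regular $k$-gon traversed in cyclic order, and contributes at most $1$ to the length. The fixed roots form $A_{r-3}$, $D_{r-4}$, $\emptyset$, $3A_1$, $\emptyset$ in the five types. Dividing the number of other roots by $k$ gives the tabulated number. It remains to show that $\lmax(u)$ is at least this number for every $u\ne1$.

In type $A_r$, conjugate so that $u(1)=r+1$ and $u(r+1)\le2$. This produces at least $2r-2$ inversions.

In type $D_r$, we may conjugate by any signed permutation. Either $u$ has a cycle of length at least $3$, or a positive $2$-cycle, or two negative cycles of length at most $2$. In each case we can arrange that $ue_1=-e_a$ and $ue_2=-e_b$ with $a\le3$ and $b\le4$. Then $u$ inverts at least $2r-4$ of the positive roots $e_1\pm e_j$, and at least $2r-6$ of the positive roots $e_2\pm e_j$ with $j>2$.

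For type $E$ we use a general estimate. Let $u\ne1$ be an automorphism of a root system $\Phi$. Let $e^{i\theta}$ be its eigenvalue with the largest $\theta\in(0,\pi]$, and let $k$ be the order of $e^{i\theta}$. Put $U=\ker(u+u^{-1}-2\cos\theta)$ and $\Psi=\Phi\cap U^\perp$. Computing the length in chambers next to a generic point of $U$ gives~\cite[\S2]{HN}
\begin{equation}\label{eq:HN}
\lmax(u)\ge\frac{\theta}{2\pi}|\Phi\setminus\Psi|+\lmax(u|_\Psi).
\end{equation}
Since $u$ is rational, the parabolic subsystem $\Psi$ has corank at least $\varphi(k)$. Moreover $\theta=\pi,2\pi/3,\pi/2,\pi/3$ for $k=2,3,4,6$, and $\theta\ge3\pi/5$ otherwise.

Now let $u\in W$ in type $E$, and suppose first that $k\in\{4,6\}$. Then every eigenvalue has order $1$, $4$ or $6$. The element $u$ is elliptic in some parabolic subgroup. No component of this subgroup has type $A$ or odd rank, since $u$ would then have an eigenvalue of prime order. No component has type $E_6$: there $\det(1-u)$ is divisible by $3$, because $1-u$ maps the weight lattice into the root lattice. In a component of type $D$, the element $u$ must consist of an even number of negative $2$-cycles. So $u$ is either a square root of $-1$ in $W(D_4)$ or elliptic in $E_8$. Now~\eqref{eq:HN} gives $18$ in $E_6$ and $30$ in $E_7$. In $E_8$ it gives $40$ if $k=6$, and at least $(240-72)/4=42$ if $k=4$.

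For other $k$, the first term of~\eqref{eq:HN} is already large enough, except when $(\Phi,\Psi,k)$ is one of
\[(E_6,A_4,3),\quad(E_7,D_5,3),\quad(E_6,D_4,3),\quad(E_6,D_5,2),\quad(E_7,E_6,2).\]
The first two cannot occur, since the plane $U$ would contain exactly one pair of roots and be rotated with order $3$. In the last three, $U$ contains no root, so $u|_\Psi\ne1$ by Steinberg's theorem on stabilisers. Applying~\eqref{eq:HN} to $u|_\Psi$, with $\theta\ge\pi/3$, gives the sufficient bounds $16+12/6$, $16+16/6$ and $27+32/6$.
\end{proof}

\subsection{Construction and topology}
Let $\cM=\{uw_0\mid u\in\cO,\ \ell(u)=d\}$. This is the set of shortest elements of the twisted class $\cO w_0$, and they have length $N-d$. Call a word \emph{admissible} if it contains a reduced word for an element of $\cM$. The \emph{zero word} of a weighted word is the subword of letters of weight zero.

\begin{lemma}\label{lem:invariant}
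None of the four moves affects the admissibility of the zero word.
\end{lemma}
\begin{proof}
The first three moves preserve the Demazure product of the zero word. This is clear for commutations and contractions. For a braid move, the Demazure product of the zero letters among the three is the same on both sides. It is $s_i$ exactly when $p>0=\min(x,n)$, and $s_j$ exactly when $p=0<\min(x,n)$; in the other cases the zero word changes at most by a braid move.

A rotation either fixes or rotates the zero word. Rotating a reduced word for an element of $\cM$, in either direction, gives a word of the same length for an element of the same twisted class. That word is therefore again a reduced word for an element of $\cM$.
\end{proof}

For a word $Q$, let $C(Q)$ be the cone of weights on $Q$ with admissible zero word. By Lemma~\ref{lem:invariant}, the cones $C(Q)$ of the charts define a single $B$-invariant subset $\cK\subset\cL$. In each chart it is the cone over a simplicial complex $K$. Deleting positions $k_1<\dots<k_d$ from the chart leaves a word for $s_{\beta_{k_1}}\cdots s_{\beta_{k_d}}w_0$, so the facets of $K$ are those of Definition~\ref{def:K}.

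\begin{lemma}\label{lem:simplex}
If $J\subset I$ consists of pairwise non-adjacent vertices, then $\{\alpha_j\mid j\in J\}$ is a face of $K$.
\end{lemma}
\begin{proof}
Let $u\in\cO$ have length $d$. Every generator occurs in $u$. Otherwise some $s_i$ that does not occur is adjacent to one that does, and then $\ell(s_ius_i)=d+2$. Hence $v=\prod_{j\in J}s_j\le u$, and $vw_0\ge uw_0$. This proves the claim in a chart beginning with the letters of $J$. The cone in question is $\{\nu_i=0\text{ for }i\notin J\}$, so the chart does not matter.
\end{proof}

\begin{proposition}\label{prop:sphere}
In every chart, $K$ is a PL sphere of dimension $d-1$.
\end{proposition}
\begin{proof}
We first show that if $|Q|<N$, then $C(Q)$ is empty or homogeneously PL homeomorphic to $\R^{|Q|-N+d}$. Commutations, braid moves and rotations give homeomorphisms between these cones. If $Q'$ is a contraction of $Q$, then $(x,y)\mapsto(\min(x,y),x-y)$ identifies $C(Q)$ with $C(Q')\times\R$. By Lemma~\ref{lem:reduce} we may therefore assume that $|Q|\le N-d$. Then $C(Q)$ is empty, or $|Q|=N-d$ and $C(Q)=\{0\}$.

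The cone over the link of a vertex of $K$ is $C(Q)$, where $Q$ is the chart with that position deleted. So the links are PL spheres, and $K$ is a closed PL manifold of dimension $d-1$.

Next, no non-zero $m\in\cK$ is fixed by $B$. For a fixed point, rotating each position to the front shows that its weight depends only on its letter, and is the same for $i$ and $i^*$. So the zero word omits both $i$ and $i^*$ for some $i$. Then some $uw_0\in\cM$ fixes the sum $\omega_i+\omega_{i^*}$ of fundamental weights. Thus $u$ has the eigenvalue $-1$, contrary to Lemma~\ref{lem:d}.

Let $I=I_+\sqcup I_-$ be the bipartition of $\Gamma$, and put $T_\pm=\prod_{i\in I_\pm}T_i$. Let $\Omega_\pm\subset K$ be the open set of rays spanned by points $m$ with $T_im\ne m$ for some $i\in I_\pm$. These two sets cover $K$, so they have compact subsets $F_\pm$ that cover $K$.

Under iteration of $T_+$, the functions $\nu_j$ with $j\in I_-$ are constant. For $i\in I_+$ we have $\nu_i(T_+^tm)=\nu_i(T_i^tm)$. By Lemma~\ref{lem:escape}, the set $T_+^tF_+$ eventually lies in any given neighbourhood of the simplex spanned by $\{\alpha_i\mid i\in I_+\}$. This simplex belongs to $K$ by Lemma~\ref{lem:simplex}, and its regular neighbourhood is a ball. Hence $F_+$ lies in an open cell, and likewise so does $F_-$.

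A closed manifold covered by two open cells is a sphere, by the generalised Schoenflies theorem~\cite{Bro}. Finally, $d-1$ is odd, and spheres of dimension other than $4$ have a unique PL structure (see~\cite{KS}).
\end{proof}

\subsection{Minimality}
Call $\cS\subset\cL$ \emph{saturated} if it is $B$-invariant and if, in every chart, replacing a positive first weight by another positive number does not affect membership of $\cS$. It suffices to check this in one chart beginning with each $i$. By rotating, we see that a saturated set is a union of open coordinate faces in every chart.

\begin{proposition}\label{prop:minimal}
A saturated set that contains one non-zero point of $\cK$ contains all of them.
\end{proposition}
\begin{proof}
Let $\cS$ be any saturated set. We claim that rotating a full weighted word $(i,Q)$ does not affect whether it represents a point of $\cS$. Let $y$ be the first weight. If $Q$ is not full, its Demazure product is $s_iw_0$ and the rotation acts as $R_i$. Suppose that $Q$ is full and represents $m$. If $y>0$, then by contraction and saturation, each of the two words lies in $\cS$ exactly when $m$ does. If $y=0$, the two words represent $m^\flat$ and $m^\sharp$, and Lemma~\ref{lem:flat} applies. This proves the claim.

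It follows that inserting a letter of positive weight into a full word does not affect membership, since we can rotate the place of insertion to the front. Given a full weighted word, append a fixed reduced word for $w_0$ with all weights $1$, and then delete the original letters of positive weight. This shows that membership depends only on the zero word. The set of zero words that occur in $\cS$ is closed under all four moves.

Suppose that $\cS$ has a non-zero point. In a chart, its zero word has fewer than $N$ letters. By Lemma~\ref{lem:reduce}, a reduced word with at most $N-d$ letters also occurs as a zero word in $\cS$. Extend it to a reduced word for $w_0$. We conclude that, in some chart, $\cS$ contains a point with at least $d$ positive weights.

Now consider the frontier of $\cS\cap\cK$ in $\cK$. It is $B$-invariant, and in every chart it is a union of faces of dimension less than $d$. So it is saturated, and by the last paragraph it has no non-zero point. Since $\cK\setminus\{0\}$ is connected, the proposition follows.
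\end{proof}

\section{Comparison with measured laminations in type $D_4$}\label{sec:D4}
Let $\Gamma=D_4$, with central vertex $0$ and leaves $1,2,3$. In this section $\{i,j,k\}=\{1,2,3\}$, and $s,t,u$ range over $\Z/3$. We use the chart $(1,2,3,0)^3$, with weights
\[x_{1,0},x_{2,0},x_{3,0},\ y_2,\ x_{1,1},x_{2,1},x_{3,1},\ y_0,\ x_{1,2},x_{2,2},x_{3,2},\ y_1.\]
Here $w_0=-1$, and $\cM=\cO$ consists of the twelve square roots of $-1$. Up to rotations and commutations, their reduced words are
\[(i,0,j,0,k,0)\quad\text{and}\quad(i,j,0,j,k,0).\]
Indeed, $(s_1s_0s_2s_0s_3s_0)^2=-1$, and this list is closed under braid moves and represents twelve elements. Placing these words in the chart gives two properties of every point of $\cK$.
\begin{itemize}
\item[(P1)] At most one $y_t$ is non-zero. If $y_t\ne0$, then at most one of $x_{1,t},x_{2,t},x_{3,t}$ is non-zero.
\item[(P2)] For each pair $j\ne k$, there are distinct $s,t,u$ with $x_{j,t}=x_{k,s}=y_u=0$.
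\end{itemize}

Let $\zeta=e^{2\pi\sqrt{-1}/3}$, and let $Y$ be the torus $\mathbf{C}/\sqrt{-3}\,\Z[\zeta]$, punctured at the three classes of $\Z[\zeta]$. Label the punctures $1,2,3$. The triangular lattice gives an ideal triangulation with nine edges. Let $(i,t)$ be the edge parallel to $\zeta^t$ that joins the punctures $j$ and $k$. The six triangles are $\{(i,u),(j,s),(k,t)\}$ with $s,t,u$ distinct.

We recall the standard coordinates on the space $\mathrm{ML}(Y)\cong\R^6$ of compactly supported measured laminations without peripheral leaves (see~\cite{FG}). A lamination is determined by its weights on the edges. The weight of a corner is half the sum of the two adjacent edge weights, less half the opposite one. Edge weights come from a lamination exactly when all corner weights are non-negative and some corner weight vanishes at each puncture. Under a flip, the weights of the two diagonals add up to the larger of the two sums of opposite sides.

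Define a linear map $h$ to edge weights by
\[h_{i,t}=x_{i,t+1}+x_{i,t+2}+x_{j,t}+x_{k,t}+y_{t+1}+y_{t+2}.\]

\begin{proposition}\label{prop:D4}
The map $h$ is a homeomorphism $\cK\to\mathrm{ML}(Y)$. It identifies the action of $B$ with that of the pure mapping class group of $Y$, and sends the unit vector at $\alpha_1$ to a non-separating curve.
\end{proposition}
\begin{proof}
The corner weights at the puncture $i$ are
\[\tfrac12(h_{j,s}+h_{k,t}-h_{i,u})=x_{j,t}+x_{k,s}+y_u.\]
By (P2), $h$ maps $\cK$ into $\mathrm{ML}(Y)$. We have $h(x,y)=h(\bar x,0)$, where $\bar x_{i,t}=x_{i,t}+\frac12(y_{t+1}+y_{t+2}-y_t)$. The map $\bar x\mapsto h(\bar x,0)$ has eigenvalues $4,1,-2$, so $h(x,y)$ determines $\bar x$. By (P1), $y_t=\max(0,-2\min_i\bar x_{i,t})$. Thus $h$ is injective on $\cK$. It induces an embedding of one $5$-sphere in another, which must be onto.

We next compute $T_i$ for a leaf $i$. The roots of the chart and~\eqref{eq:nu} give
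\[h_{i,1}(m)=\nu_i(m),\qquad h_{i,2}(m)=\nu_i(R_im).\]
Both functions are invariant under $T_j$ and $T_k$. In the notation of Section~\ref{sec:twist}, put $f_i=\nu_i-x+a$. By~\eqref{eq:twist}, $f_i$ is $T_i$-invariant, and
\begin{equation}\label{eq:exchange}
\nu_i(T_im)+\nu_i(R_im)=2\max(\nu_i(m),f_i(m)).
\end{equation}
In particular $2f_i(m)=2f_i(m^\flat)=\nu_i(T_im^\flat)+\nu_i(R_im^\flat)$. The maps $R_j$ and $R_k$ commute with $R_i$ and with $m\mapsto m^\flat$, so they also preserve $f_i$.

To evaluate $f_1$, apply a braid move to the weights $(x_{2,1},y_0,x_{2,2})$. This gives the adapted chart $(1,2,3,0,1,3,0,2,0,3,1,0)$. With $\mu=\min(x_{2,1},x_{2,2})$, its pairs $(p,n)$ are
\[(y_2,\ x_{1,1}),\quad(x_{3,1},\ y_0+x_{2,2}-\mu),\quad(y_0+x_{2,1}-\mu,\ x_{3,2}),\quad(x_{1,2},\ y_1).\]
Writing $z_i=x_{i,1}+x_{i,2}$, we obtain
\[f_1=z_1+y_0+\max\bigl(y_2+x_{2,1}+x_{3,1},\ y_0+\max(x_{2,1},x_{2,2})+\max(x_{3,1},x_{3,2}),\ y_1+x_{2,2}+x_{3,2}\bigr).\]

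On the surface, flip the three edges $(j,0)$. The edge $(j,0)$ becomes a loop at the puncture $j$. With $\delta=y_2-y_1$, its weight is
\[g_j=\max(h_{i,1}+h_{k,1},\,h_{i,2}+h_{k,2})-h_{j,0}=z_i+z_k+2y_0+|x_{j,1}-x_{j,2}+\delta|.\]
Therefore
\[\tfrac12(g_2+g_3)=z_1+2y_0+\max(x_{2,1}+x_{3,1}+\delta,\ x_{2,1}+x_{3,2},\ x_{2,2}+x_{3,1},\ x_{2,2}+x_{3,2}-\delta).\]
We claim that this equals $f_1$ on $\cK$. That is clear if $y_1=y_2=0$. If $y_2>0$, then (P1) gives $y_0=y_1=0$ and $x_{2,2}x_{3,2}=0$. The terms containing $x_{2,2}+x_{3,2}$ are then redundant in both maxima, and the other terms agree. The case $y_1>0$ is the same. By symmetry, $2f_i=g_j+g_k$ for each $i$.

So $T_i$ preserves $g_1,g_2,g_3$. Its only effect on the weights of the flipped triangulation is, by~\eqref{eq:exchange},
\[(h_{i,2},h_{i,1})\mapsto\bigl(h_{i,1},\ \max(2h_{i,1},g_j+g_k)-h_{i,2}\bigr).\]
The loops at $j$ and $k$ bound an annulus triangulated by $(i,1)$ and $(i,2)$. The displayed map is a flip in this annulus followed by relabelling, so it is a Dehn twist about the core. The core is the image under $h$ of the unit vector at $\alpha_i$.

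Finally, $R_0R_3R_2R_1$ shifts the index $t$. It therefore acts as a rotation of $Y$ of order $3$ fixing the punctures. Hence $B$ acts through the pure mapping class group. The image contains the twists about the three parallel cores, and about a rotated core, which meets each of them once. These four twists generate the pure mapping class group~\cite{LP,Sor}.
\end{proof}

\section{Harder--Narasimhan supports as Lusztig data}\label{sec:cat}
\subsection{Categorical background}
The category $\cC$ is generated by spherical objects $P_i$, which are the simple objects of the standard heart $\heartsuit$. The group $B$ acts by the spherical twists $\sigma_i$. A stability condition with slicing $\mathcal P$ is \emph{standard} if $\mathcal P([0,1))=\heartsuit$. We use the following results of~\cite{Bri} and~\cite{BDL2}.
\begin{itemize}
\item $\Stab(\cC)$ is connected, and the central charge makes it a covering of the complement of the root hyperplanes.
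\item Every stability condition is a $B$-translate of a standard one, and every spherical object is a $B$-translate of some $P_i$.
\item The simple tilt of $\heartsuit$ that contains $P_i[1]$ is $\sigma_i^{-1}\heartsuit$.
\end{itemize}

After turning the phases and applying an element of $B$, any slice $\mathcal P(\phi)$ becomes the extension closure of $\{P_j\mid j\in J\}$ for some $J\subset I$. The roots with real central charge are then those supported on $J$. So $\tau$ is generic exactly when no subsystem $A_2$ has collinear central charges. In that case the slices are semisimple, and each pair of roots $\pm\beta$ gives one stable object $S_\beta$ up to shift.

\subsection{The endomorphisms of a spherical object}
Let $\tau$ be arbitrary, and let $X$ be spherical, with HN factors $X_1,\dots,X_n$ of phases $\phi_1>\dots>\phi_n$. Set
\[V=\bigoplus_{p,q,k}\Hom^k(X_p,X_q),\]
and give the displayed summand the \emph{real degree} $k+\phi_q-\phi_p$. Subscripts on $V$ refer to this degree. Serre duality pairs $V_t$ with $V_{2-t}$, and $V_t=0$ unless $0\le t\le2$.

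\begin{lemma}\label{lem:end}
We have $V_1=0$ and $\dim V_{[1/2,1)}\le\dim V_{[0,1/2)}$.
\end{lemma}
\begin{proof}
In the dg enhancement, write $X$ as an iterated cone of its factors. By the homological perturbation lemma, $\Hom^*(X,X)$ is the cohomology of a differential $\partial$ on $V$. Its components go from $(p,q,k)$ to $(p',q',k+1)$, where $p'\ge p$, $q'\le q$ and $(p',q')\ne(p,q)$. The identity of $X$ is represented by a cycle whose component in $V_0$ is $\sum\mathrm{id}_{X_p}$.

Thus $\partial$ raises real degree by more than $1$. It vanishes on $V_{\ge1}$, and maps $V_{<1}$ to $V_{>1}$. These two spaces have the same dimension, so
\[2=\dim\Hom^*(X,X)=\dim V_1+2\dim\ker(\partial|_{V_{<1}}).\]
The identity gives an element of the kernel with non-zero component in $V_0$. Hence $V_1=0$, and this element spans the kernel. It follows that $\partial$ embeds $V_{[1/2,1)}$ in $V_{(3/2,2]}$, which is dual to $V_{[0,1/2)}$.
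\end{proof}

\begin{proposition}\label{prop:wall}
The support of a spherical object is locally constant on the generic locus. Across a general point of a wall it changes by~\eqref{eq:wall}.
\end{proposition}
\begin{proof}
For $\tau$ near $\tau_0$, the $\tau$-HN filtration of $X$ refines its $\tau_0$-HN filtration, and the $\tau_0$-stable factors stay stable. This gives the first statement.

Let $\tau_0$ be a general point of a wall. Up to shift, just one slice $\mathcal P(\phi)$ is not semisimple. It is the module category of the preprojective algebra of type $A_2$. Its indecomposable objects are two simple objects $S,S'$, of classes $\alpha,\gamma$, and the two non-split extensions between them.

Let $H_k[k]$ be the factor of $X$ of phase $\phi+k$, and put $H=\bigoplus_kH_k$. Then $\Hom^1(H,H)\subset V_1=0$. Let $x,y$ be the multiplicities of $S,S'$ as summands of $H$, and let $z,z'$ be those of the two extensions. Since $\Hom^1(S,S')\ne0$, we have $xy=0$. On each side of the wall, one extension is stable and the other has factors $S$ and $S'$. So the two values of $(m_\alpha,m_{\alpha+\gamma},m_\gamma)$ are
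\[(x+z',\,z,\,y+z')\quad\text{and}\quad(x+z,\,z',\,y+z).\]
As $xy=0$, they are related by~\eqref{eq:wall}.
\end{proof}

\subsection{Proofs of the main results}
A generic $\tau$ and a half-plane as in Definition~\ref{def:K} give a chart, after moving the positive system to the standard one by an element of $W$. This identifies $\R_{\ge0}^{\Phi/\pm1}$ with $\cL$, and the cone over $K_\tau$ with $\cK$. Turning the half-plane changes the identification by rotations. Hence $K_\tau$ does not depend on the half-plane.

For standard $\tau$, use a half-plane containing the central charges of the positive roots. By Proposition~\ref{prop:wall}, a spherical object $X$ then defines a point $\bm(X)\in\cL$ that is the same for all generic standard $\tau$.

Choose such a $\tau$ in which $P_i$ has the least phase, and turn the phases just past $P_i$. The heart becomes $\sigma_i^{-1}\heartsuit$ and the chart is rotated. Therefore
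\begin{equation}\label{eq:equivariant}
\bm(\sigma_iX)=R_i\,\bm(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Perturb the path so that it crosses the walls transversally at general points, and compose the maps~\eqref{eq:wall}. Every stability condition has a neighbourhood on which a single half-plane can be used. There these maps are changes of chart on $\cL$, so their composite depends only on the endpoints and preserves $\cK$. This proves homotopy invariance, and shows that $K_\tau$ is carried to $K_{\tau'}$. Supports are respected by Proposition~\ref{prop:wall}.

By (2), it suffices to prove the other parts for standard $\tau$. The point $\bm(P_i)$ is the unit vector at $\alpha_i$, which lies in $\cK$ by Lemma~\ref{lem:simplex}. Every spherical object is a translate of some $P_i$, so~\eqref{eq:equivariant} gives $\bm(X)\in\cK$. With Proposition~\ref{prop:sphere}, this proves (1).

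The action in (3) is given by the $R_i$, and equivariance is~\eqref{eq:equivariant}. The maps $R_i^{\pm1}$ are homogeneous and preserve integer points, so every $\bm(X)$ is primitive. Suppose that $\bm(X)$ and $\bm(X')$ are proportional. Then they are equal, and we may assume that $X=P_i$. So $X'$ has a single stable factor, and is a shift of $P_i$.

For (4), replace $(L_\tau)$ by the intersection of all families with the stated properties. This family is $B$-equivariant, because $(\Sigma_\tau)$ and the maps~\eqref{eq:wall} are. Its cones at the generic standard stability conditions define a single subset $\cS\subset\cL$. Turning the phases crosses no wall, so the argument for~\eqref{eq:equivariant} gives $R_i\cS=\cS$. For every $i$, some standard $\tau$ has a chart beginning with $i$, and in that chart $\cS$ is a union of coordinate faces. So $\cS$ is saturated. It contains $\bm(P_i)$, and Proposition~\ref{prop:minimal} finishes the proof.
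\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D4}]
The spherical objects form one $B$-orbit, since the $P_i$ lie in one orbit. By Proposition~\ref{prop:D4} and Theorem~\ref{thm:main}(3), the map $h\circ\bm$ matches them, up to shift, with the non-separating curves. Every orbit of a finite-index subgroup of the mapping class group is dense in the projective measured laminations (Thurston; see~\cite{FLP}). So the supports are dense in $K_\tau$ for standard $\tau$, and hence for all generic $\tau$ by Theorem~\ref{thm:main}(2). In particular they meet the interior of every facet, which gives $\Sigma_\tau=K_\tau$.
\end{proof}

\section{Spherical objects with many stable factors}\label{sec:many}
We now construct objects with large support, using the full twists of nested parabolic subgroups.

\subsection{Nested twists}
Let $J_1\subset\dots\subset J_n=I$. For $l\ge2$, assume that the vertices of $J_l\setminus J_{l-1}$ are pairwise non-adjacent, and that no two have a common neighbour in $J_{l-1}$. Consider a chart $\bx_1\cdots\bx_n$ in which $\bx_1\cdots\bx_l$ is a word for the longest element $w_0(J_l)$. For $l\ge2$, assume that $\bx_l$ begins with the letters of $J_l\setminus J_{l-1}$. We call these positions \emph{leading}. Their roots $w_0(J_{l-1})\alpha_t$ pair non-negatively with $\alpha_j$ for $j\in J_{l-1}$.

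\begin{lemma}\label{lem:nested}
Suppose that in $\bx_{k+1},\dots,\bx_n$ only leading positions have non-zero weight. Let $\lambda$ be the weighted sum of their roots. For $j\in J_k$, define $j'$ by $w_0(J_k)\alpha_j=-\alpha_{j'}$. Then the inverse of the full twist on $J_k$ adds $\langle\lambda,\alpha_j+\alpha_{j'}\rangle$ to the weight of every letter $j$ in $\bx_1\cdots\bx_k$, and changes nothing else.
\end{lemma}
\begin{proof}
Let the last letter of $\bx_1\cdots\bx_k$ be $j'$, so that its root is $\alpha_j$. We carry this root through $\bx_{k+1},\dots,\bx_n$ in turn. When it reaches $\bx_l$, it is a letter $s\in J_{l-1}$, and $(s,\bx_l)$ represents the same element as $(\bx_l,\tilde s)$ for some letter $\tilde s$. Both $s$ and the leading letters are left descents of this element.

If $s$ is adjacent to a leading letter $t$, we may therefore rearrange the letters of weight zero so that the leading letters are followed by $s$. The braid move on $(s,t,s)$ then takes $(x,p,0)$ to $(p,0,x+p)$. The other leading letters are passed by commutations. After this, $\alpha_j$ meets only zero weights in $\bx_l$. Being simple, it is never the middle root of a braid move, so no further weight changes.

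When it reaches the end, its weight has grown by $\langle\lambda,\alpha_j\rangle$. Applying $T_j$ returns it to the front as the letter $j$. After $2\ell(w_0(J_k))$ such steps the chart is restored, and each letter has made the trip once as $j$ and once as $j'$. The product of the $T_j$ used is the inverse of the full twist.
\end{proof}

Suppose that the chart comes from a generic standard $\tau$. If each $J_l\setminus J_{l-1}$ is a single vertex, we find such a $\tau$ by giving the successive new simple roots very negative real parts, of rapidly increasing size.

Let $\beta$ be a leading root of $\bx_{n-1}$, and $\gamma$ a leading root of $\bx_n$. Turn the phases past $\bx_1\cdots\bx_{n-1}$. In the new heart $S_\gamma$ is simple, and its class shows that it is not a composition factor of $S_\beta[1]$. So $\Hom^*(S_\gamma,S_\beta)$ is concentrated in degree $2$, where it has dimension $\langle\beta,\gamma\rangle$. Twisting $S_\beta$ in all the leading $S_\gamma$ gives a spherical object $X_0$ with a triangle
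\[S_\beta\to X_0\to\bigoplus_\gamma S_\gamma[-1]^{\oplus\langle\beta,\gamma\rangle}\xrightarrow{+1}.\]
The phases decrease, so $X_0$ has weight $1$ at $\beta$ and weight $\langle\beta,\gamma\rangle$ at each $\gamma$. We can now apply Lemma~\ref{lem:nested} for $k=1,\dots,n-1$ in order. Call the resulting spherical object $X$.

\begin{proposition}\label{prop:many}
For a suitable generic $\tau$, there is a spherical object with $4r-10$ distinct stable factors in type $D_r$, and one with at least $2r+1$ in type $E_r$.
\end{proposition}
\begin{proof}
Number the vertices so that $1,\dots,r-1$ form a path, with $r$ attached to $r-2$ in type $D$ and to $r-3$ in type $E$. Take $J_k=\{1,\dots,k\}$. Then $\bx_k=(k,k-1,\dots,1)$ for $k<r$, and $\beta=\alpha_1+\dots+\alpha_{r-1}$. Among $\alpha_1,\dots,\alpha_{r-1}$, the root $\gamma$ pairs non-trivially only with $\alpha_2$ in type $D$, and only with $\alpha_3$ in type $E$. In both cases $\langle\beta,\gamma\rangle=1$.

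In type $D$, for $k\le r-2$, the twist on $J_k$ gives positive weight to those of the letters $1,2,k-1,k$ that occur in $\bx_k$. In $\bx_{r-1}$, the letters $2$, $r-2$ and $r-1$ have positive weight. Including $\gamma$, the number of positive weights for $r\ge5$ is
\[\sum_{k=1}^{r-2}\min(k,4)+3+1=4r-10.\]
For $r=4$ it is $3+2+1=6$.

In type $E$, the twist on $J_4$ makes all ten weights of $\bx_1\cdots\bx_4$ positive. For $5\le k<r$, the letters $3$ and $k$ of $\bx_k$ have positive weight. Including $\gamma$, this gives at least $10+2(r-5)+1=2r+1$.
\end{proof}

\subsection{Failure of density}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (1) is contained in Proposition~\ref{prop:many}. For (2), suppose that the spherical objects are dense in $\Sigma_\tau$ for every generic $\tau$. Then the closure $\Lambda\subset\cL$ of the union of the rays through the points $\bm(X)$ is saturated.

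Choose a subdiagram $D_5$, with simple roots $\alpha_i=e_i-e_{i+1}$ for $i\le4$ and $\alpha_5=e_4+e_5$. Extension by zero embeds $\cL(D_5)$ in $\cL$. The proof of Lemma~\ref{lem:nested}, with all later weights zero, shows that the embedding commutes with $T_1,\dots,T_5$. So $\Lambda\cap\cL(D_5)$ is saturated, and contains $\cK(D_5)$ by Proposition~\ref{prop:minimal}.

The element $u=w_0(\{2,3,4\})s_5s_3s_2s_1$ has length $10$. It fixes $e_4$, and acts by $e_2\mapsto e_1\mapsto-e_2$ and $e_3\mapsto e_5\mapsto-e_3$. So it lies in the class $\cO$ of $D_5$. It is above the involution $s_3s_2s_4s_5s_3$ in Bruhat order. Hence, in a chart beginning with $(3,2,4,5,3)$, the point
\[m=(1,0,0,0,1,0,\dots,0)\]
lies in $\cK(D_5)$, and so in $\Lambda$.

Such a chart comes from a generic standard $\tau$. Take $Z(\alpha_2)=Z(\alpha_4)=Z(\alpha_5)$ of larger argument than $Z(\alpha_3)$, and give the other simple roots very negative real parts. The two stable objects in $m$ are $S=P_3$ and the three-subspace module $S'$, which has class $2\alpha_3+\alpha_2+\alpha_4+\alpha_5$ and socle $S^{\oplus2}$. We have $\dim\Hom(S,S')=2$ and $\Hom(S',S)=0$. The Euler form then gives $\dim\Hom^1(S',S)=1$.

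Using the action of $\widetilde{GL}{}_2^+(\R)$, which preserves HN filtrations, make the phases of $S$ and $S'$ differ by $1/2$. Both sides of the inequality in Lemma~\ref{lem:end} are quadratic forms in the support, so the inequality holds on $\Lambda$. At $m$ it reads $3\le2$, a contradiction.
\end{proof}

\section{The complex for the other finite Coxeter systems}\label{sec:folded}
For Coxeter systems that are not simply laced, \cite{BDL} uses stability conditions that are equivariant for a fusion category, and counts objects up to its action. This is made explicit in rank two, where the underlying category has type $A$. In higher rank we take the corresponding unfolded description (see~\cite{HL}) as the definition.

Consider one of the standard foldings $W'\subset W$:
\[I_2(m)\subset A_{m-1},\quad B_r\subset A_{2r-1},\quad F_4\subset E_6,\quad H_3\subset D_6,\quad H_4\subset E_8.\]
The vertices of $\Gamma$ are partitioned into sets of pairwise non-adjacent vertices. The products of generators over these sets generate $W'$, and also its Artin group $B'\subset B$. There is a $W'$-equivariant projection onto the reflection representation of $W'$. It sends roots to positive multiples of roots, and distinct roots over the same root of $W'$ are orthogonal.

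The stability conditions for $W'$ are the $B'$-translates of the standard ones whose central charge factors through this projection. Its spherical objects are the $B'$-translates of the $P_i$. For generic $\tau$, the complex $\Sigma_\tau$ of $W'$ has as vertices the roots of $W'$ up to sign. It is generated by the images of the supports of these objects.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Types $A_r$ and $I_2(m)$ are in~\cite[Theorem~1.3 and \S7]{BDL}, and type $D_4$ is Theorem~\ref{thm:D4}.

For $B_r$, we may take $\tau$ standard. It corresponds to a centrally symmetric configuration of $2r$ points in the plane. By~\cite[\S4 and \S6]{BDL}, the sphere of type $A_{2r-1}$ is the space of projective measured foliations on the disk with these punctures. The half-turn acts simplicially on it. The fixed set is the realisation of the complex $F$ of invariant faces, whose vertices are the orbits of segments.

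Invariant measured foliations are those pulled back from the quotient disk, punctured at the $r$ images of the points and at the branch point. So $F$ is a sphere of dimension $2r-3$. The group $B'$ acts on the quotient as the finite-index subgroup of braids fixing the branch point. Hence the orbit of the invariant arc $P_r$ is dense in $F$, and $F\subseteq\Sigma_\tau$. Conversely, a $B'$-translate of any $P_i$ is an arc that is equal to or disjoint from its image under the half-turn. Its support therefore lies in an invariant face. Thus $\Sigma_\tau=F$.

In each remaining type we exhibit a face with more than $2r-2$ vertices. For $D_r$ with $r\ge5$ and for $E_r$, this is Proposition~\ref{prop:many}. In the other cases we use the construction of Section~\ref{sec:many}, with subsets $J_l$ that are unions of parts of the partition. Choosing real parts as before, now on the simple roots of $W'$, gives a generic $\tau$ for $W'$ with a chart of the required form. By~\eqref{eq:equivariant}, the stable objects are $B'$-translates of the $P_i$, and the products of twists that we use lie in $B'$.

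For $F_4$, take $A_3\subset A_5\subset E_6$, where $A_3$ consists of the middle three vertices of $A_5$. The root $\beta$ pairs positively with an end vertex of $A_3$, and $\gamma$ with its middle vertex. So every weight of $X$ in $\bx_1$ is positive, which accounts for four roots of $F_4$. In $\bx_2$, the root $\beta$ and the letter of the middle vertex give two more. With $\gamma$ we have $7>6$.

For $H_3$, take $A_4\subset D_6$, with $A_4$ lying over $I_2(5)$. Apply Lemma~\ref{lem:nested} to $S_\gamma$, for a leading root $\gamma$. The word $\bx_1$ has the form $(13)(24)(13)(24)(13)$, with one bracket over each positive root of $I_2(5)$. For every $j$, each bracket contains $j$ or $j'=5-j$. So all five roots occur, and with $\gamma$ we have $6>4$.

For $H_4$, take $A_4\subset D_6\subset E_8$. The same five roots occur in $X$. So do $\beta$ and at least one $\gamma$, because the letter of $\beta$ is adjacent to a vertex outside $D_6$. This gives $7>6$.
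\end{proof}

\end{document}
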